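\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\X}{\mathbb X}
\newcommand{\Sat}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{Global dynamics of competition models with symmetric nonlocal
dispersals: a proof by one Lyapunov functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai and Li classified the global dynamics of the Lotka--Volterra competition
system
\[
u_t=d\mathcal K[u]+u(m(x)-u-cv),\qquad v_t=D\mathcal P[v]+v(M(x)-bu-v),
\]
where $\mathcal K$, $\mathcal P$ are symmetric nonlocal operators and
$0<bc\le1$. We give a short, self-contained proof of their classification. A
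single cubic Lyapunov functional treats coexistence, exclusion and convergence
to a continuum of steady states at the same time. The proof needs no principal
eigenvalue theory for nonlocal operators, no theory of monotone semiflows and no
separate regularity result for steady states. It also covers location-dependent
coefficients and mixtures of local and nonlocal dispersals.
\end{abstract}

\section{Introduction}

Many organisms can travel in one step between places that are far apart. Such
movement is commonly modeled by an integral operator in place of the Laplacian
\cite{HMMV}. Integral operators of this kind do not regularize. Bounded orbits
are therefore not automatically precompact, and linearized problems may have no
principal eigenvalue.

Our aim is to show that these obstacles can be avoided by an elementary argument
for the competition model
\begin{equation}\label{model}
\begin{cases}
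u_t=d\mathcal K[u]+u(m(x)-u-cv)&\text{in }\Omega\times[0,\infty),\\
v_t=D\mathcal P[v]+v(M(x)-bu-v)&\text{in }\Omega\times[0,\infty),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Omega .
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a bounded smooth domain, $u$ and $v$ are
population densities, and $m$, $M$ are growth rates. The positive constants $d,D$
measure dispersal, and the positive constants $b,c$ measure competition.

\subsection{Background and motivations}

In a homogeneous environment, global stability under weak competition follows
from Volterra's logarithmic Lyapunov function \cite{Goh}. The heterogeneous
problem is harder. For random diffusion, He and Ni \cite{HeNi} settled a
conjecture of Lou \cite{Lou} by classifying the dynamics for $bc\le1$. They
combined a linear stability analysis, based on cubic integral inequalities, with
the theory of monotone systems. Related arguments appear in \cite{FL,CSSW}. Ni,
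Shi and Wang \cite{NSW} used a weighted Volterra functional instead. Their
stability criterion involves an additional bound on the oscillation of the ratio
of the two components of the steady state.

The nonlocal model \eqref{model} was classified by Bai and Li
\cite{BL15,BL}, and we know of no proof other than theirs. When a semi-trivial
steady state is unstable, they exclude ordered pairs of steady states by cubic
integral inequalities. To pass from this to the dynamics they use three further
results: a single-species theorem resting on nonlocal spectral theory, a
convergence theorem for competition systems, and a continuity theorem for bounded
steady states adapted from \cite{HNS}. When neither semi-trivial state is
unstable, they give a separate and much longer argument. It first brings the
solution into an ordered position relative to the steady states, and then
improves the mode of convergence in three stages.

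\subsection{Main results: nonlocal dispersal strategies}

Let $\X=C(\bar\Omega)$, let $\X_+$ be its cone of nonnegative functions, and let
$\X_{++}=\X_+\setminus\{0\}$. We consider the no-flux operators
\[
\mathcal K[\phi](x)=\int_\Omega k(x,y)\bigl(\phi(y)-\phi(x)\bigr)dy,\qquad
\mathcal P[\phi](x)=\int_\Omega p(x,y)\bigl(\phi(y)-\phi(x)\bigr)dy
\]
under the following hypotheses.
\begin{itemize}
\item[\bf(C1)] $m,M\in\X$. (They are allowed to be constant.)
\item[\bf(C2)] $k$ and $p$ are continuous and nonnegative on
$\mathbb R^n\times\mathbb R^n$, positive on the diagonal, and have integral $1$
over $\mathbb R^n$ in each variable.
\item[\bf(C3)] $k(x,y)=k(y,x)$ and $p(x,y)=p(y,x)$.
\end{itemize}
Suppose that \eqref{model} has \emph{semi-trivial} steady states $(u_d,0)$ and
$(0,v_D)$, with $u_d,v_D\in\X$ positive. Taking spectra in $\X$, set
\begin{equation}\label{indices}
\mu=\sup\operatorname{Re}\operatorname{spec}(D\mathcal P+M-bu_d),\qquad
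\nu=\sup\operatorname{Re}\operatorname{spec}(d\mathcal K+m-cv_D).
\end{equation}
As in \cite{BL}, $(u_d,0)$ is locally unstable, neutrally stable or locally
stable according as $\mu>0$, $\mu=0$ or $\mu<0$, and $\nu$ plays the same role
for $(0,v_D)$. We call a steady state \emph{globally asymptotically stable} if it
is Lyapunov stable in $\X\times\X$ and attracts, in that norm, every solution
starting in $\X_{++}\times\X_{++}$.

The two theorems below are Theorems 1.1 and 1.2 of \cite{BL}.

\begin{thm}\label{thm1}
Let {\bf(C1)}--{\bf(C3)} hold, let $0<bc\le1$, and suppose that both semi-trivial
steady states exist.
\begin{itemize}
\item[(i)] If $\mu>0$ and $\nu>0$, then \eqref{model} has exactly one positive
steady state. It is continuous and globally asymptotically stable.
\item[(ii)] If $\mu>0\ge\nu$, then $(0,v_D)$ is globally asymptotically stable.
\item[(iii)] If $\nu>0\ge\mu$, then $(u_d,0)$ is globally asymptotically stable.
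\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Under the same hypotheses, suppose that $\mu\le0$ and $\nu\le0$. Then $bc=1$,
$bu_d=v_D$, and the segment
\[
\Gamma=\{(su_d,(1-s)v_D):0\le s\le1\}
\]
consists of steady states. Every solution with
$(u_0,v_0)\in(\X_+\times\X_+)\setminus\{(0,0)\}$ converges in $\X\times\X$ to a
point of $\Gamma$.
\end{thm}

Both theorems come from the functional
\begin{equation}\label{L}
L=\int_\Omega\left(\int_U^u\frac{(s-U)|s-U|}{s}\,ds
+c^3\int_V^v\frac{(s-V)|s-V|}{s}\,ds\right)dx ,
\end{equation}
where $(U,V)$ is a steady state that neither species can invade. The proof has
three steps.
\begin{itemize}
\item Such a steady state always exists in $L^\infty\times L^\infty$.
\item $L$ is nonincreasing along every positive solution. This gives convergence
in $L^1$.
\item A scalar differential inequality at each point $x$ makes the convergence
uniform. The continuity of the limit is then automatic.
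\end{itemize}

The origin of \eqref{L} is the computation in \cite{BL} with the multiplier
$(u-U)^2/u$ and the weight $c^3$, which was in turn inspired by \cite{HeNi}. Bai
and Li apply it to ordered steady states and, in Step~1 of their Section~4, to a
solution that is already ordered relative to a steady state. Our main observation
is that the \emph{signed} multiplier $(u-U)|u-U|/u$ requires no ordering. It also
remains valid for $U=0$, where it produces the quadratic form that decides
invasion. These two facts remove the case distinctions. For comparison, the
multiplier in \cite{NSW} is $U(u-U)/u$.

\subsection{Main results: mixed dispersal strategies}

The same proof applies to
\begin{equation}\label{mixed}
\begin{cases}
u_t=d\{\alpha\mathcal K[u]+(1-\alpha)\Delta u\}+u(m-b_1u-cv)
 &\text{in }\Omega\times(0,\infty),\\
v_t=D\{\beta\mathcal P[v]+(1-\beta)\Delta v\}+v(M-bu-c_1v)
 &\text{in }\Omega\times(0,\infty),\\
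(1-\alpha)\partial_\gamma u=(1-\beta)\partial_\gamma v=0
 &\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
where $\alpha,\beta\in[0,1]$, $\gamma$ is the outer normal, and
\begin{itemize}
\item[\bf(C4)] $b,c,b_1,c_1\in\X$ are positive, and
$\max b\cdot\max c\le\min b_1\cdot\min c_1$.
\end{itemize}
We keep the notation $u_d$, $v_D$, $\Gamma$. The numbers $\mu$, $\nu$ are defined
as in \eqref{indices} with the mixed operators, and are principal eigenvalues
when a Laplacian is present. The following is Theorem 1.3 of \cite{BL}.

\begin{thm}\label{thm3}
Let {\bf(C1)}--{\bf(C4)} hold, and suppose that \eqref{mixed} has both
semi-trivial steady states. Then statements (i)--(iii) of Theorem \ref{thm1} hold
for \eqref{mixed}. If $\mu\le0$ and $\nu\le0$, then $b,c,b_1,c_1$ are constant,
$bc=b_1c_1$ and $bu_d=c_1v_D$. In that case $\Gamma$ consists of steady states,
and every solution with nonnegative, nonzero continuous initial data converges in
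$\X\times\X$ to one of them.
\end{thm}

Section 2 collects facts about a single equation and constructs the steady state
in \eqref{L}. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in
Sections 3, 4 and 5. Section 6 comments on other environments.

\section{Preliminaries}

Write
\[
A=d\mathcal K=K-a,\qquad B=D\mathcal P=P-\tilde a,
\]
where $K$ and $P$ are the integral operators on $\Omega$ with kernels $dk$ and
$Dp$, and $a=K1$, $\tilde a=P1$. The operator $K$ is compact and self-adjoint on
$L^2$ and bounded from $L^1$ to $\X$, and $0<a\le d$ on $\bar\Omega$. Everything
stated for $A$ also holds for $B$.

Integrals are over $\Omega$, and relations between bounded measurable functions
hold almost everywhere. Such a function is called \emph{positive} if its
essential infimum is positive. The letter $R$ denotes an upper bound for the
densities under consideration. The positive constants $C,\delta$ may depend on
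the model, on the steady state in question and on $R$, but not otherwise on the
solution. For $q\in L^\infty$ put
\[
\lambda(A+q)=\sup_{\|\phi\|_2=1}\int\phi\,(A+q)\phi .
\]

\subsection{Single-species model}

\begin{lem}\label{positivity}
Let $f\ge0$ solve $f_t=Af+h(x,t)f$, where $|h|\le C$ and $0\ne f(0)\in L^\infty$.
Then $f(t)$ is positive for $t>0$, and $f(t)\ge\delta\|f(t)\|_1$ for $t\ge1$. In
particular, if $q\in L^\infty$, a bounded nonnegative element of $\ker(A+q)$ is
either zero or positive.
\end{lem}

\begin{proof}
Since $a\le d$, we have $e^{tA}\ge e^{-dt}e^{tK}$ on nonnegative functions. The
kernel of $\sum_{j\ge1}t^jK^j/j!$ is continuous on $\bar\Omega\times\bar\Omega$.
It is positive for $t>0$, because $k>0$ near the diagonal and $\Omega$ is
connected. Hence $e^{tA}g\ge\kappa_t\|g\|_1$ for $g\ge0$, with $\kappa_t>0$. It
remains to note that $f(s+t)\ge e^{-Ct}e^{tA}f(s)$ by Duhamel's formula, and that
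$\|f(s+1)\|_1\le e^C\|f(s)\|_1$ because $\int Af=0$.
\end{proof}

The next lemma is the nonlocal form of Picone's classical identity.

\begin{lem}\label{picone}
Let $q,U\in L^\infty$ with $U$ positive. For $r,s\in L^2$,
\begin{equation}\label{pic}
-\int Us\,\bigl[A(Ur)-rAU\bigr]=\mathcal E(r,s),
\end{equation}
where
\[
\mathcal E(r,s)=\frac d2\iint k(x,y)U(x)U(y)\bigl(r(x)-r(y)\bigr)
\bigl(s(x)-s(y)\bigr)\,dx\,dy .
\]
If $(A+q)U\le0$, then $\lambda(A+q)\le0$. If $(A+q)U=0$, then moreover
$\ker(A+q)=\mathbb RU$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{comm}
[A(Ur)-rAU](x)=d\int k(x,y)U(y)\bigl(r(y)-r(x)\bigr)dy .
\end{equation}
Multiplying by $-Us$, integrating and symmetrizing gives \eqref{pic}. With $s=r$
and $\phi=Ur$, it reads
$\int\phi(A+q)\phi=-\mathcal E(r,r)+\int r^2U(A+q)U$. Both assertions follow,
since $\mathcal E(r,r)\ge0$ with equality only for constant $r$.
\end{proof}

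We now introduce the multiplier
\[
\Psi(f,U)=\frac{(f-U)|f-U|}{f}\quad(f,U>0),\qquad\Psi(f,0)=f\quad(f\ge0).
\]

\begin{lem}\label{key}
Let $q,U\in L^\infty$ satisfy $U\ge0$, $(A+q)U=0$ and $\lambda(A+q)\le0$. For
bounded $f\ge0$, assumed positive if $U\ne0$, define
\[
I(f)=-\int\Psi(f,U)\,(A+q)f .
\]
\begin{itemize}
\item[(i)] The function $\sigma=a-q$ is nonnegative, and it is positive if
$U\ne0$.
\item[(ii)] $I(f)\ge0$.
\item[(iii)] If $f_j\le R$ and $I(f_j)\to0$, then every limit point of $(f_j)$ in
$L^2$ belongs to $\ker(A+q)$. If $U\ne0$, there is at least one limit point.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $\phi\ge0$ we have $\int\sigma\phi^2\ge\int\phi K\phi\ge0$, so
$\sigma\ge0$. If $U\ne0$, then $U$ is positive, and so is $\sigma=KU/U$.

(ii), (iii) If $U=0$, then $I$ is the quadratic form of the bounded nonnegative
self-adjoint operator $-(A+q)$. Hence $\|(A+q)f\|_2^2\le CI(f)$.

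If $U\ne0$, put $r=f/U$ and $\Phi(r)=(r-1)|r-1|/r$. Then $\Psi(f,U)=U\Phi(r)$ and
$(A+q)f=A(Ur)-rAU$, so \eqref{pic} gives
\[
I(f)=\mathcal E(r,\Phi(r)).
\]
This is nonnegative because $\Phi$ is increasing. More precisely,
$\Phi'(r)=|1-r^{-2}|\ge\delta|r-1|$ on the range $0<r\le R/\inf U$, so
$(r-r')(\Phi(r)-\Phi(r'))\ge\frac\delta4|r-r'|^3$ there. By \eqref{comm} and
H\"older's inequality,
\[
\|(A+q)f\|_3^3\le C\iint k(x,y)|r(x)-r(y)|^3\,dx\,dy\le CI(f).
\]

In both cases $I(f_j)\to0$ implies $(A+q)f_j\to0$ in $L^2$, so limit points lie
in the kernel. If $U\ne0$, the sequence
$f_j=\sigma^{-1}\bigl(Kf_j-(A+q)f_j\bigr)$ has a limit point because $K$ is
compact.
\end{proof}

\begin{cor}\label{logistic}
The only bounded, nonnegative, nonzero solution of $Af+f(m-f)=0$ is $u_d$.
\end{cor}

\begin{proof}
Such an $f$ is positive. Lemma \ref{key} with $U=u_d$ and $q=m-u_d$ gives
$0\le I(f)=-\int|f-u_d|^3$.
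\end{proof}

\subsection{Competition models}

Solutions of \eqref{model} with data in $\X_+\times\X_+$ are global and
nonnegative. By comparison with constants, they are bounded by the largest of the
sup norms of $m,M,u_0,v_0$. Lemma \ref{positivity} applies to each nonzero
component.

A \emph{steady state} will mean a stationary solution $(U,V)$ with
$0\le U,V\in L^\infty$. Its \emph{net growth rates} are
\[
q_1=m-U-cV,\qquad q_2=M-bU-V,
\]
and the stationary equations are $(A+q_1)U=0$ and $(B+q_2)V=0$.

\begin{definition}
A steady state is \emph{saturated} if $\lambda(A+q_1)\le0$ and
$\lambda(B+q_2)\le0$. The set of saturated steady states is denoted by $\Sat$.
\end{definition}

The numbers \eqref{indices} are $\mu=\lambda(B+M-bu_d)$ and
$\nu=\lambda(A+m-cv_D)$, because for $q\in\X$ the operator $A+q$ has the same
spectrum in $\X$ as in $L^2$. Indeed, functions concentrating at a point show
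that each value of $q-a$ is an approximate eigenvalue in both spaces. Any other
spectral point $\xi$ is an eigenvalue by the Fredholm alternative, and its
eigenfunctions $\phi=K\phi/(\xi-q+a)$ are continuous.

By Lemma \ref{positivity} and Corollary \ref{logistic}, a steady state is
$(0,0)$, $(u_d,0)$, $(0,v_D)$, or positive in both components. The first is not
saturated, since $\int u_d(A+m)u_d=\int u_d^3>0$. For the others, Lemma
\ref{picone} shows that
\begin{equation}\label{members}
\begin{gathered}
(u_d,0)\in\Sat\iff\mu\le0,\qquad(0,v_D)\in\Sat\iff\nu\le0,\\
\text{and every positive steady state belongs to }\Sat .
\end{gathered}
\end{equation}

The term ``saturated'', and the device of adding a small immigration in the next
proof, are borrowed from the finite-dimensional theory \cite{HS}.

\begin{lem}\label{existence}
$\Sat$ is not empty.
\end{lem}

\begin{proof}
Let $R=1+\|m\|_\infty+\|M\|_\infty$. On the set of pairs with $0\le U,V\le R$,
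use the competitive order: $(U,V)\le_c(U',V')$ if $U\le U'$ and $V\ge V'$. For
$\eps_1,\eps_2\in(0,1]$ and a large constant $\Lambda$, define
\[
T(U,V)=\Bigl((\Lambda-A)^{-1}\bigl[U(\Lambda+q_1)+\eps_1\bigr],\
(\Lambda-B)^{-1}\bigl[V(\Lambda+q_2)+\eps_2\bigr]\Bigr),
\]
with $q_1,q_2$ formed from $(U,V)$ as above. The resolvents are bounded on $L^2$,
preserve nonnegativity, and send $1$ to $1/\Lambda$. Hence $T$ preserves $\le_c$,
and its $i$-th component takes values in $[\eps_i/\Lambda,R]$.

The iterates of the largest pair $(R,0)$ therefore decrease to a fixed point,
which is positive and satisfies
\[
(A+q_1)U=-\eps_1,\qquad(B+q_2)V=-\eps_2 .
\]
By Lemma \ref{picone}, $\int\phi(A+q_1)\phi\le0$ and $\int\phi(B+q_2)\phi\le0$
for every $\phi$.

The iterates, and hence this fixed point, are nondecreasing in $\eps_1$ and
nonincreasing in $\eps_2$ for the order $\le_c$. Let $\eps_1\downarrow0$ and then
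$\eps_2\downarrow0$. By dominated convergence, the fixed point equation and the
two inequalities pass to the limit. The limit belongs to $\Sat$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Given $(U,V)\in\Sat$ and a solution $(u,v)$, put $w=u-U$ and $z=v-V$. Then
\eqref{model} becomes
\begin{equation}\label{wz}
u_t=(A+q_1)u-u(w+cz),\qquad v_t=(B+q_2)v-v(bw+z).
\end{equation}
We call the solution \emph{admissible} for $(U,V)$ if $u_0\ne0$ whenever $U\ne0$,
and $v_0\ne0$ whenever $V\ne0$. Let $H(f,U)=\int_U^f\Psi(s,U)\,ds$, so that
\eqref{L} reads
\[
L(t)=\int H(u,U)+c^3\int H(v,V).
\]
For an admissible solution this is finite when $t>0$. Note that
\begin{equation}\label{H}
H(f,0)=\frac{f^2}2,\qquad
\frac{|f-U|^3}{3\max\{f,U\}}\le H(f,U)\le\frac{|f-U|^3}{3\min\{f,U\}}
\quad(f,U>0).
\end{equation}
Write $N_1(t)=\|w\|_1+\|z\|_1$ and $N_\infty(t)=\|w\|_\infty+\|z\|_\infty$. By
\eqref{H},
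\begin{equation}\label{coercive}
N_1(t)^3\le CL(t).
\end{equation}

\begin{prop}\label{lyapunov}
Let $I_1$, $I_2$ be the functionals of Lemma \ref{key} for $(A,q_1,U)$ and
$(B,q_2,V)$. Along an admissible solution, for $t>0$,
\begin{equation}\label{dL}
L'=-I_1(u)-c^3I_2(v)-\int G(w,z),
\end{equation}
where $G(w,z)=w|w|(w+cz)+c^3z|z|(bw+z)$. Moreover,
\begin{equation}\label{G}
G(w,z)\ge\tfrac14|w+cz|^3,\qquad
G(w,z)=0\ \Longrightarrow\ w+cz=bw+z=0 .
\end{equation}
In particular, $L$ is nonincreasing.
\end{prop}

\begin{proof}
Multiply the equations \eqref{wz} by $\Psi(u,U)$ and $c^3\Psi(v,V)$, and
integrate. This gives \eqref{dL}. Put $\zeta=cz$. If $w\zeta\ge0$, then
$G\ge|w|^3+|\zeta|^3$. If $w\zeta<0$, then
\[
G=(|w|-|\zeta|)^2(|w|+|\zeta|)+(1-bc)\,\zeta^2|w| .
\]
Since $bc\le1$, both cases give \eqref{G}.
\end{proof}

The next lemma takes the place of parabolic regularity.

\begin{lem}\label{uniform}
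Fix $(U,V)\in\Sat$ and consider solutions bounded by $R$.
\begin{itemize}
\item[(i)] If $N_1(t)\to0$, then $N_\infty(t)\to0$.
\item[(ii)] If $N_\infty(0)+\sup_tN_1(t)\to0$ along a family of solutions, then
$\sup_tN_\infty(t)\to0$ along that family.
\end{itemize}
\end{lem}

\begin{proof}
Put $\sigma_1=a-q_1$ and $\sigma_2=\tilde a-q_2$. Then
$(A+q_1)u=Kw-\sigma_1w$ and $(B+q_2)v=Pz-\sigma_2z$. Fix $x$ outside a null set.
By \eqref{wz}, for almost every $t$,
\begin{equation}\label{abs}
\begin{aligned}
|w|_t&\le CN_1-\sigma_1|w|-u\,(|w|-c|z|),\\
|z|_t&\le CN_1-\sigma_2|z|-v\,(|z|-b|w|).
\end{aligned}
\end{equation}
By Lemma \ref{key}(i), either $\sigma_1$ is positive, or $\sigma_1\ge0$ and
$u=|w|$. The same applies to $\sigma_2$ and $v$. Thus
\begin{equation}\label{damp}
\sigma_1+u\ge\delta|w|,\qquad\sigma_2+v\ge\delta|z| .
\end{equation}

Since $(0,0)\notin\Sat$, we may assume by symmetry that $V\ne0$. Then
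$\sigma_2\ge2\eta R$ for some $\eta>0$. Consider the Lipschitz function of $t$
\[
Y=\max\{|w|,\ (1+\eta)c|z|\}.
\]
For almost every $t$ at which $Y=|w|$, we have
\[
Y_t\le CN_1-\frac{\eta}{1+\eta}(\sigma_1+u)Y\le CN_1-\delta Y^2 .
\]
For almost every $t$ at which $Y=(1+\eta)c|z|$, the condition $bc\le1$ gives
\[
Y_t\le CN_1-\sigma_2Y+\eta vY\le CN_1-\eta RY .
\]
As $Y$ is bounded, $Y_t\le CN_1-\delta Y^2$ in both cases, with constants
independent of $x$. Hence, if $\theta>0$ and $CN_1\le\delta\theta^2$ on
$[t_0,\infty)$, then
\[
Y(t)\le\theta+\frac1{\delta(t-t_0)}\quad\text{and}\quad
Y(t)\le\max\{\theta,Y(t_0)\}\qquad(t>t_0).
\]
The first bound proves (i), and the second proves (ii).
\end{proof}

\begin{prop}\label{convergence}
Let $(U,V)\in\Sat$. Every admissible solution converges in $\X\times\X$ to an
element of $\Sat$ with the same net growth rates as $(U,V)$. Moreover, $(U,V)$ is
Lyapunov stable in the sup norm.
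\end{prop}

\begin{proof}
Since $L$ is nonnegative and nonincreasing, there are $t_j\to\infty$ with
$L'(t_j)\to0$. All three terms in \eqref{dL} tend to zero along $t_j$. One of
$U,V$ is nonzero, so by Lemma \ref{key}(iii) the corresponding component of the
solution converges in $L^2$ along a subsequence. So does the other component,
because $(w+cz)(t_j)\to0$ in $L^3$ by \eqref{G}. Call the limit $(U^*,V^*)$.

We have $G(U^*-U,V^*-V)=0$. By \eqref{G}, the net growth rates formed from
$(U^*,V^*)$ are again $q_1,q_2$. By Lemma \ref{key}(iii),
$(A+q_1)U^*=0$ and $(B+q_2)V^*=0$. Hence $(U^*,V^*)\in\Sat$, and the solution is
admissible for it.

Let $L^*$ be the functional centered at $(U^*,V^*)$. If $U^*\ne0$, then $U^*$ is
positive, and Lemma \ref{positivity} gives
$u(t_j)\ge\delta\|u(t_j)\|_1\to\delta\|U^*\|_1>0$. The same holds for $v$ if
$V^*\ne0$. Therefore \eqref{H} yields $L^*(t_j)\to0$. Since $L^*$ is
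nonincreasing, $L^*(t)\to0$. By \eqref{coercive} and Lemma \ref{uniform}(i), the
solution converges uniformly to $(U^*,V^*)$, which is thus continuous.

Finally, if $N_\infty(0)$ is small, the solution is admissible, and
\[
N_1(t)^3\le CL(t)\le CL(0)\le CN_\infty(0)^2
\]
by \eqref{H} and \eqref{coercive}. Stability follows from Lemma
\ref{uniform}(ii).
\end{proof}

\begin{prop}\label{structure}
Either $\Sat$ is a single point, or $bc=1$, $bu_d=v_D$ and $\Sat=\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{existence}, $\Sat\ne\emptyset$. The solution starting at $(1,1)$ is
admissible for every element of $\Sat$, and it has only one limit. By Proposition
\ref{convergence}, all elements of $\Sat$ therefore have the same net growth
rates $q_1,q_2$.

Suppose that $\Sat$ has two distinct elements, with difference $(W,Z)$. Then
$W+cZ=bW+Z=0$, so $bc=1$ and $W=-cZ\ne0$. One of the two first components is
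nonzero, hence positive, and so is one of the two second components. By Lemma
\ref{picone}, $\ker(A+q_1)$ and $\ker(B+q_2)$ are one-dimensional. Both contain
$W$, so both equal $\mathbb RW$.

For any $(U,V)\in\Sat$, the functions $U$, $V$ and $f=U+cV\ne0$ thus lie in this
common kernel. As $q_1=m-f$, Corollary \ref{logistic} gives $U+cV=u_d$. Likewise
$bU+V=v_D$. It follows that $bu_d=v_D$ and $(U,V)\in\Gamma$. Conversely, each
point of $\Gamma$ has net growth rates $m-u_d$ and $M-v_D$. It is therefore a
steady state, and it is saturated by Lemma \ref{picone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In each case, \eqref{members} shows that some semi-trivial steady state is not in
$\Sat$. So $\Sat\ne\Gamma$, and $\Sat$ is a single point. By Proposition
\ref{convergence}, this point is continuous and globally asymptotically stable.
By \eqref{members}, it is the only positive steady state in case (i), it is
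$(0,v_D)$ in case (ii), and it is $(u_d,0)$ in case (iii).
\end{proof}

\section{Proof of Theorem \ref{thm2}}

By \eqref{members}, both semi-trivial steady states belong to $\Sat$. Proposition
\ref{structure} gives $bc=1$, $bu_d=v_D$ and $\Sat=\Gamma$. A solution with
$u_0\ne0$ is admissible for $(u_d,0)$, and a solution with $v_0\ne0$ is
admissible for $(0,v_D)$. In either case it converges in $\X\times\X$ to a point
of $\Gamma$, by Proposition \ref{convergence}. \qed

\begin{remark}\rm
Proposition \ref{convergence} also shows that every point of $\Gamma$ is Lyapunov
stable in this case. Together with Theorem \ref{thm1}, this shows that $(u_d,0)$
is Lyapunov stable exactly when $\mu\le0$, and $(0,v_D)$ exactly when $\nu\le0$.
The classification is thus the same whether local stability is understood in the
linear or the nonlinear sense.
\end{remark}

\section{Models with mixed dispersal strategies}

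We prove Theorem \ref{thm3} by checking the statements of Sections 2 and 3 for
\eqref{mixed}. Now $A$ and $B$ denote the two mixed dispersal operators.

\medskip
\noindent\emph{Step 1: location-dependent coefficients.}
After multiplying $u$ and $v$ by constants, we may assume that
$\min b_1=\min c_1=1$. Then $\bar b\bar c\le1$, where $\bar b=\max b$ and
$\bar c=\max c$. The net growth rates are $q_1=m-b_1U-cV$ and $q_2=M-bU-c_1V$.
Lemma \ref{existence} is unchanged, and the integral in the proof of Corollary
\ref{logistic} becomes $\int b_1|f-u_d|^3$. The inequalities \eqref{abs} hold
with $\bar b,\bar c$ in place of $b,c$.

Use the weight $\bar c^{\,3}$ in $L$. Then \eqref{dL} holds with this weight and
\[
G=w|w|(b_1w+cz)+\bar c^{\,3}z|z|(bw+c_1z).
\]
Put $\zeta=\bar cz$. If $w\zeta\ge0$, then $G\ge|w|^3+|\zeta|^3$. If $w\zeta<0$,
then
\[
G=b_1|w|^3-\frac c{\bar c}\,w^2|\zeta|-b\bar c\,\zeta^2|w|+c_1|\zeta|^3
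\ge(|w|-|\zeta|)^2(|w|+|\zeta|),
\]
with equality only at points where $b_1=c_1=c/\bar c=b\bar c=1$. Hence
$G\ge\frac14|w+\bar cz|^3$, and $G=0$ implies $b_1w+cz=bw+c_1z=0$. This replaces
\eqref{G}.

In Proposition \ref{structure}, the difference $(W,Z)\ne0$ now satisfies
$b_1W+cZ=bW+c_1Z=0$. So $W\ne0$, and by Lemma \ref{picone} $W$ is a multiple of a
positive function. Hence $bc=b_1c_1$ throughout $\bar\Omega$. Since
$bc\le\bar b\bar c\le1\le b_1c_1$, all four coefficients are constant, with
$b_1=c_1=bc=1$. The proof then continues as before. In the original variables its
conclusion reads $bc=b_1c_1$ and $bu_d=c_1v_D$.

\medskip
\noindent\emph{Step 2: local dispersal.}
Suppose that $\alpha<1$; the operator $B$ is treated in the same way if
$\beta<1$. Then $A$ is self-adjoint on $L^2$ with domain
$\{f\in H^2:\partial_\gamma f=0\}$, and the supremum defining $\lambda(A+q)$ is
taken over this domain. We use these standard facts \cite{Davies,Lieberman}.
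\begin{itemize}
\item If $f$ and $Af$ are bounded, then $f\in W^{2,\ell}$ for all $\ell<\infty$.
The component $u$ of a solution is continuous up to $t=0$ and belongs to
$W^{2,1}_\ell(\Omega\times(t_1,t_2))$ for $0<t_1<t_2$.
\item For $t>0$, the Neumann heat kernel is continuous and positive on
$\bar\Omega\times\bar\Omega$. For $0<t\le1$, the heat semigroup maps $L^n$ to
$L^\infty$ with norm at most $Ct^{-1/2}$.
\end{itemize}
In particular, $L$ is locally absolutely continuous for $t>0$, and \eqref{dL}
holds for almost every $t$. We choose the times $t_j$ among these. Only the
following four lemmas require a new verification.

\smallskip
\emph{Lemma \ref{positivity}.} Use $e^{tA}\ge e^{-dt}e^{td(1-\alpha)\Delta}$ and
the positivity of the heat kernel.

\smallskip
\emph{Lemma \ref{picone}.} Let $U\in W^{2,\ell}$ for all $\ell<\infty$, let $U$
and $Ur$ be in the domain of $A$, and let $s\in H^1$. Since
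$U[\Delta(Ur)-r\Delta U]=\operatorname{div}(U^2\nabla r)$, the identity
\eqref{pic} holds with right-hand side
\[
\alpha\,\mathcal E(r,s)+d(1-\alpha)\int U^2\,\nabla r\cdot\nabla s .
\]
The consequences are the same. They also show that the principal eigenvalue of
$A+q$ equals $\lambda(A+q)$, so \eqref{members} remains true.

\smallskip
\emph{Lemma \ref{key}.} Only (ii) and (iii) are needed, for $f\in W^{2,\ell}$
satisfying the boundary condition. If $U\ne0$, put $g(r)=(r-1)|r-1|^{1/2}$. Then
\[
I(f)\ge d(1-\alpha)\int U^2\Phi'(r)|\nabla r|^2\ge\delta\int|\nabla g(r)|^2 .
\]
If $I(f_j)\to0$, Poincar\'e's inequality shows that every subsequence of
$g(f_j/U)$ has a further subsequence converging almost everywhere to a constant.
So $(f_j)$ has limit points in $L^2$, and all of them are multiples of $U$.

If $U=0$, then $I$ is the nonnegative quadratic form of $-(A+q)$. By the
Cauchy--Schwarz inequality for this form, $I(f_j)\to0$ implies
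$\int f_j(A+q)\phi\to0$ for each $\phi$ in the domain. Limit points are therefore
orthogonal to the range of $A+q$, and so lie in its kernel.

\smallskip
\emph{Lemma \ref{uniform}.} By symmetry we may assume that $\alpha<1$. Then
$w_t=d(1-\alpha)\Delta w+F$, where
\[
F=d\alpha\mathcal K[w]+q_1w-u(b_1w+cz),\qquad\|F\|_n\le CN_1^{1/n}.
\]
Duhamel's formula gives
\begin{align*}
\|w(t)\|_\infty&\le C\sup_{[t-1,t]}N_1^{1/n}&&(t\ge1),\\
\|w(t)\|_\infty&\le\|w(0)\|_\infty+C\sup_{[0,1]}N_1^{1/n}&&(t\le1).
\end{align*}
This proves both assertions for $w$, and likewise for $z$ if $\beta<1$. If
$\beta=1$, the inequalities for $z$ in \eqref{abs} and \eqref{damp} give
\[
|z|_t\le C(N_1+\|w\|_\infty)-\delta|z|^2 ,
\]
and we conclude as we did for $Y$.

\medskip
With these changes, the proofs of Propositions \ref{lyapunov}, \ref{convergence}
and \ref{structure} apply to \eqref{mixed}. So do the deductions of Theorems
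\ref{thm1} and \ref{thm2} from them. This proves Theorem \ref{thm3}. \qed

\section{Other types of nonlocal dispersal strategies}

Theorems \ref{thm1} and \ref{thm2} extend to two other settings mentioned in
\cite{BL}.

\begin{itemize}
\item \emph{Hostile surroundings.} Here
$\mathcal K[\phi]=\int_\Omega k(\cdot,y)\phi(y)\,dy-\phi$, so $a=d\ge K1$, and
similarly for $\mathcal P$. The identity \eqref{comm} does not involve $a$. In
Lemma \ref{positivity} it suffices that $\int Af\le0$ for $f\ge0$. In Lemma
\ref{existence} it suffices that
$(\Lambda+d)^{-1}\le(\Lambda-A)^{-1}1\le\Lambda^{-1}$. Nothing else changes.
\item \emph{Periodic environments.} Suppose that the coefficients and the initial
data are periodic, and that the kernels are invariant under simultaneous
translation of both variables by a period. If the periodized kernels are
continuous, the proofs apply with $\Omega$ replaced by the torus.
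\end{itemize}

\end{document}
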